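# A short proof of scattering for the radial quintic Schrödinger equation with a repulsive harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of X. Zhang's theorem on global existence, scattering and wave operators for the radial defocusing energy-critical Schrödinger equation on $\mathbb R^3$ with a repulsive harmonic potential. The large-data argument consists of a pointwise decay estimate, a lower and an upper bound for the Morawetz integral, and Hardy's inequality. It uses no induction on energy, concentration compactness, stability theory, frequency decomposition or extraction of bubbles. Bourgain's spacetime bound for the equation without potential is not assumed; the same argument proves it.

## 1. Introduction

Consider

$$i\partial_tu+\tfrac12\Delta u+\tfrac12|x|^2u=|u|^4u,\qquad (t,x)\in\mathbb R\times\mathbb R^3. \tag{1}$$

Let $\Sigma$ be the space with norm $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_2$, and put

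$$U(t)=e^{it(\Delta+|x|^2)/2},\qquad J(t)=x\sinh t+i\cosh t\,\nabla,\qquad H(t)=x\cosh t+i\sinh t\,\nabla .$$

A pair $(q,r)$ is *admissible* if $2\le r\le6$ and $2/q+3/r=3/2$. Equations are understood in Duhamel form.

**Theorem 1.** *Let $\phi\in\Sigma$ be radial, and impose any one of the three conditions*

$$u(0)=\phi,\qquad \lim_{t\to+\infty}U(-t)u(t)=\phi,\qquad \lim_{t\to-\infty}U(-t)u(t)=\phi,$$

*with limits in $\Sigma$. Then (1) has exactly one solution $u\in C(\mathbb R;\Sigma)\cap L^{10}(\mathbb R\times\mathbb R^3)$ satisfying that condition. It obeys*

$$\|u\|_{L^{10}(\mathbb R\times\mathbb R^3)}\le \exp\big(C(1+\|\nabla\phi\|_2)^{240}\big),\qquad \max_{A\in\{1,J,H\}}\|Au\|_{L^q(\mathbb R;L^r)}\le C(\|\phi\|_\Sigma)$$

*for all admissible $(q,r)$. Both limits $u_\pm=\lim_{t\to\pm\infty}U(-t)u(t)$ exist in $\Sigma$.*

This contains both main theorems of Zhang [15]: global existence with scattering, and existence of the wave operators.

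### Previous proofs

Without the potential, radial scattering is due to Bourgain [1], by induction on energy. Grillakis [8] gave a different proof of global regularity. Tao [14] removed the induction and obtained a spacetime bound exponential in a power of the energy.

For (1), Zhang [15] adapted Bourgain's induction, using decay estimates of Carles [2]. Killip, Visan and Zhang [11] then gave a simpler proof, valid in all dimensions $n\ge3$, by adapting Tao's argument. Theirs is the simplest complete proof that I know of. Jao [9] treated nonradial data for the confining potential, taking the potential-free theorem of [5] as an input.

The argument of [14, 11] divides time into intervals of small, fixed $L^{10}$ norm. It discards the few intervals on which one of two free waves is large. It then has two main stages.

* **Concentration.** On each remaining interval, one proves regularity of part of the Duhamel integral, extracts a bubble of mass, and shows that the bubble lies near the origin.
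* **Counting.** The Morawetz inequality and a combinatorial lemma of Bourgain select intervals that shrink geometrically and accumulate near one time. Their bubbles are transported to that time and separated from one another, and the energy bounds their number.

### What is new

The lens transform turns (1) into a case of

$$i\partial_sv+\tfrac12\Delta v=F(v),\qquad F(v):=b(s)^4|v|^4v, \tag{2}$$

where $b$ is continuous and $0\le b\le1$. The whole difficulty lies in the following estimate. The solution class is specified in Section 2.

**Theorem 2.** *Let $v$ be a radial solution of (2) on $[s_-,s_+]$, and suppose that $\|\nabla v(s)\|_2\le K$ throughout, where $K\ge1$. Then, with an absolute constant $C$,*

$$\|bv\|_{L^{10}([s_-,s_+]\times\mathbb R^3)}\le\exp(CK^{80}).$$

For $b\equiv1$ this is the Bourgain–Tao estimate for radial $H^1$ solutions. The contribution of this paper is the proof, in Section 3, which dispenses with both stages above.

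1. **No bubbles are needed.** The distant part of the Duhamel integral is bounded pointwise (Lemma 3). Restricting to a sublevel set of $|v|$ then gives a lower bound for the Morawetz integral directly (Lemma 4).
2. **No combinatorial lemma is needed.** We keep the local mass on the right side of the Morawetz inequality instead of bounding it by the energy (Lemma 5). Where the free waves are small, every interval with non-negligible $L^{10}$ norm, however large that norm is, then carries mass at its own scale. Repeated quartering of one interval and Hardy's inequality finish the proof.

As a by-product, the $L^{10}$ bound in Theorem 1 is explicit. Unlike the bounds stated in [15, 11], it does not involve $\|x\phi\|_2$. The exponents have not been optimized.

Several ingredients are borrowed. The comparison with two free waves and the use of half-intervals in Lemma 4 are Tao's [14]. The Morawetz inequality is due to Lin and Strauss [12], and its localization and the local mass law appear in [1, 8]. Combining a Morawetz estimate with radial decay is familiar from [7, 6]. For the lens transform, see [3, §4].

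## 2. Standard preliminaries

Write $T(s)=e^{is\Delta/2}$ and $\|w\|_{p,I}=\|w\|_{L^p(I\times\mathbb R^3)}$. Let $S(I)=L^\infty(I;L^2)\cap L^2(I;L^6)$, whose norm controls all admissible norms. Constants $C,c$, and those implied by $\lesssim$ and $\sim$, are absolute unless a dependence is shown.

We quote only the following linear facts.

* The dispersive estimate $\|T(s)f\|_{r}\lesssim|s|^{-3(1/2-1/r)}\|f\|_{r'}$ for $2\le r\le\infty$.
* The Strichartz estimate [10]: if $(i\partial_s+\frac12\Delta)w=G$ and $s_0\in I$, then
$$\|w\|_{S(I)}\le C_0\big(\|w(s_0)\|_2+\|G\|_{10/7,I}\big),$$
and $w\in C(I;L^2)$ when the right side is finite.
* The Sobolev embeddings. In particular, $\|f\|_6\lesssim\|\nabla f\|_2$, $W^{1,6}\subset L^\infty$, and
$$\|w\|_{10,I}\lesssim\|\nabla w\|_{L^{10}(I;L^{30/13})}\lesssim\|\nabla w\|_{S(I)}.$$
* Hardy's inequality $\|f/|x|\|_2\le2\|\nabla f\|_2$.
* The radial inequality [13]
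$$|x|\,|f(x)|^2\le\|\nabla f\|_2^2\qquad(f\in H^1\text{ radial}), \tag{3}$$
which is Cauchy–Schwarz applied to $f(r)=-\int_r^\infty f'$.

A *solution* of (2) on a compact interval $I$ is a function $v\in C(I;H^1)$ with $v,\nabla v\in S(I)$ that satisfies Duhamel's formula. It is a *$\Sigma$-solution* if also $(x+is\nabla)v\in S(I)\cap C(I;L^2)$. On other intervals we require this on compact subintervals. Set

$$Z(I)=\|bv\|_{10,I}.$$

### Local theory

We recall the argument of Cazenave and Weissler [4]. Each operator $D\in\{1,\nabla,x+is\nabla\}$ commutes with $i\partial_s+\frac12\Delta$ and satisfies $|DF(v)|\le5|bv|^4|Dv|$. For the last operator this follows from

$$D(|v|^4v)=3|v|^4Dv-2|v|^2v^2\,\overline{Dv}.$$

By Hölder's inequality,

$$\|DF(v)\|_{10/7,I}\lesssim Z(I)^4\|Dv\|_{10/3,I}, \tag{4}$$

$$\|F(v)-F(\tilde v)\|_{10/7,I}\lesssim\big(\|bv\|_{10,I}^4+\|b\tilde v\|_{10,I}^4\big)\|v-\tilde v\|_{10/3,I}. \tag{5}$$

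*Existence.* Given $v(s_0)\in\Sigma$, let $B=\sum_D\|Dv(s_0)\|_2$. Take $\varepsilon$ small in terms of $B$, and a neighbourhood $I$ of $s_0$ on which the free evolution of $v(s_0)$ has $L^{10}$ norm at most $\varepsilon$. The set

$$\Big\{v:\ \sum_D\|Dv\|_{10/3,I}\le2C_0B,\quad \|v\|_{10,I}\le2\varepsilon\Big\}$$

is complete in the $L^{10/3}$ metric. By Strichartz, (4) and (5), the nonlinear Duhamel term is $O(\varepsilon^4B)$ in both defining norms and has Lipschitz constant $O(\varepsilon^4)$. So the Duhamel map is a contraction of this set, and its fixed point is a $\Sigma$-solution.

*Uniqueness.* Strichartz and (5), on short intervals, give uniqueness among all $v\in C(I;H^1)$ with $bv\in L^{10}$. In particular, radial data give radial solutions.

*Continuation.* By Strichartz and (4), there is an absolute $\eta_0>0$ such that, for solutions with $Dv\in S(I)$,

$$Z(I)\le\eta_0,\quad s_0\in I\quad\Longrightarrow\quad\|Dv\|_{S(I)}\le2C_0\|Dv(s_0)\|_2. \tag{6}$$

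If a $\Sigma$-solution on a bounded interval $I$ has $Z(I)\le Z_0<\infty$, subdividing and iterating (6) gives

$$\|Dv\|_{S(I)}\le C(Z_0)\,\|Dv(s_0)\|_2. \tag{7}$$

Then $DF(v)\in L^{10/7}(I\times\mathbb R^3)$ by (4). Hence Duhamel's formula extends $v$ to a $\Sigma$-solution on $\overline I$.

### Three identities

Put $a=b^4$ and $p=\operatorname{Im}(\bar v\nabla v)$. Let $\psi$ and $h$ be smooth and real, with $\psi$, $\nabla h$ and all their derivatives bounded. Solutions satisfy the usual mass and momentum identities

$$\frac d{ds}\int\psi^2|v|^2\,dx=2\int\psi\,\nabla\psi\cdot p\,dx, \tag{8}$$

$$\frac d{ds}\int\nabla h\cdot p\,dx=\int\Big(\sum_{j,k}\partial_j\partial_kh\,\operatorname{Re}(\partial_j\bar v\,\partial_kv)-\tfrac14\Delta^2h\,|v|^2+\tfrac23a\,\Delta h\,|v|^6\Big)dx. \tag{9}$$

If $a\in C^1$, they also satisfy

$$E'(s)=\tfrac13a'(s)\|v(s)\|_6^6,\qquad E:=\tfrac12\|\nabla v\|_2^2+\tfrac13a\|v\|_6^6. \tag{10}$$

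To justify these at our regularity, mollify in space. The function $v_n=\rho_n*v$ solves (2) with the extra source $G_n=\rho_n*F(v)-F(v_n)$. We have $v_n\to v$ in $C(I;H^1)\cap L^{10}_{s,x}$ and $\nabla v_n\to\nabla v$ in $L^{10/3}_{s,x}$. Hence $G_n\to0$ in $L^2_{s,x}$ and $\nabla G_n\to0$ in $L^{10/7}_{s,x}$. Integration by parts gives the time-integrated identities for $v_n$, with errors bounded by a fixed multiple of

$$\iint\Big(|G_n|\big(|v_n|+|\nabla v_n|+|v_n|^5\big)+|\nabla G_n||\nabla v_n|\Big)\,dx\,ds,$$

and this tends to zero.

## 3. Proof of Theorem 2

The $L^{6/5}\to L^6$ dispersive estimate, applied to $|f|^4f$, gives the non-integrable decay $|\tau|^{-1}$. In $L^\infty$ the decay is integrable at infinity.

**Lemma 3.** *For $f\in H^1(\mathbb R^3)$ and $\tau\neq0$,*

$$\|T(\tau)(|f|^4f)\|_\infty\lesssim|\tau|^{-5/4}\|\nabla f\|_2^5.$$

*Proof.* Replacing $f$ by $|\tau|^{1/4}f(|\tau|^{1/2}x)$ and then multiplying by a constant, we may assume $|\tau|=1$ and $\|\nabla f\|_2=1$. Let $g=\min(|f|,1)^4f$. Then

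$$\big||f|^4f-g\big|\le|f|^6,\qquad |g|\le|f|^5,\qquad|\nabla g|\le5|f|^2|\nabla f|.$$

Since $\|f\|_6\lesssim1$, the function $|f|^4f-g$ is $O(1)$ in $L^1$, and $g$ is $O(1)$ in $W^{1,6/5}$. Finally, $T(\pm1)$ maps $L^1$ to $L^\infty$ and $W^{1,6/5}$ to $W^{1,6}\subset L^\infty$. ∎

Now let $v$ be as in Theorem 2, and define the Morawetz integral

$$\mu(I)=\int_I\int_{\mathbb R^3}a(s)\frac{|v|^6}{|x|}\,dx\,ds .$$

Fix $\eta=c_0K^{-1/3}$, with $c_0$ a sufficiently small absolute constant. If $Z(I)\le2\eta$ and $s_0\in I$, then Sobolev, Strichartz, (4) and (6) give

$$\Big\|\int_{s_0}^sT(s-\sigma)F(v)(\sigma)\,d\sigma\Big\|_{10,I}\le C\eta^4K\le\frac{\eta}{16}. \tag{11}$$

Let $v_\pm(s)=T(s-s_\pm)v(s_\pm)$. Call a compact interval $I\subset[s_-,s_+]$ *quiet* if $\|v_\pm\|_{10,I}\le\eta/16$ for both signs. Subintervals of quiet intervals are quiet. Since $\|v_\pm\|_{10,\mathbb R}\lesssim K$, the interval $[s_-,s_+]$ is a union of $O((K/\eta)^{10})$ quiet intervals.

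**Lemma 4 (lower bound).** *If $I$ is quiet and $Z(I)\ge\eta$, then*

$$\mu(I)\ge\delta|I|^{1/2},\qquad\text{where }\delta=cK^{-16}.$$

*Proof.* We can divide $I$ into intervals $I_j$ with $\eta\le Z(I_j)\le2\eta$. Since $\mu$ is additive and $\sum_j|I_j|^{1/2}\ge|I|^{1/2}$, it suffices to treat $I=[\alpha,\beta]$ with $\eta\le Z(I)\le2\eta$.

One half $I'$ of $I$ has $Z(I')\ge\eta/2$. We may assume that it is the right half. Otherwise replace $v(s)$ and $b(s)$ by $\bar v(-s)$ and $b(-s)$, which exchanges the roles of $v_-$ and $v_+$. Write

$$v(s)=v_-(s)+w(s)-i\int_\alpha^sT(s-\sigma)F(v)\,d\sigma,\qquad w(s):=-i\int_{s_-}^\alpha T(s-\sigma)F(v)\,d\sigma .$$

By quietness and (11), $\|v-w\|_{10,I}\le\eta/8$. By Lemma 3, for $s\in I'$,

$$\|w(s)\|_\infty\le CK^5\int_{|I|/2}^\infty\tau^{-5/4}\,d\tau=:N,\qquad N\sim K^5|I|^{-1/4}.$$

On the part of $I'\times\mathbb R^3$ where $|v|>2N$, we have $|bv|\le|v|\le2|v-w|$. The $L^{10}$ norm of $bv$ on that part is therefore at most $\eta/4$. So its norm on the remaining part is at least $\eta/4$.

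On the remaining part, $|v|^2\le4N^2$. Also $|v|^2\le K^2/|x|$ by (3), and $b^{10}\le a$. Thus

$$\Big(\frac\eta4\Big)^{10}\le\int_{I'}\int_{|v|\le2N}b^{10}|v|^{10}\,dx\,ds\le4N^2K^2\mu(I)\lesssim K^{12}|I|^{-1/2}\mu(I).$$

Since $\eta^{10}\gtrsim K^{-4}$, the lemma follows. ∎

The appeal to (3) above is the only use of radial symmetry. Next define the local mass

$$m_R(s)=\|\psi_Rv(s)\|_2,\qquad\psi_R(x)=\frac{R^2}{R^2+|x|^2}.$$

It is nondecreasing in $R$. Since $\int_0^\infty\psi_R^2R^{-3}\,dR=1/(2|x|^2)$, Hardy's inequality gives

$$\int_0^\infty m_R(s)^2\,\frac{dR}{R^3}=\frac12\int\frac{|v(s,x)|^2}{|x|^2}\,dx\le2K^2. \tag{12}$$

**Lemma 5 (upper bound).** *For every compact interval $I\subset[s_-,s_+]$, every $s_*\in I$ and every $R>0$,*

$$\mu(I)\le2K\,m_R(s_*)+C_1K^6\frac{|I|}R .$$

*Proof.* Let $h_R=(R^2+|x|^2)^{1/2}$ and $M_R(s)=\int\nabla h_R\cdot p\,dx$. Direct computation gives

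$$0\le\operatorname{Hess}h_R\le\frac1R\,\mathrm{Id},\qquad\frac2{h_R}\le\Delta h_R\le\frac3R,\qquad0\le-\Delta^2h_R=\frac{15R^4}{h_R^7}\le\frac{15}{R|x|^2}.$$

So (9), with the Hardy and Sobolev inequalities, yields

$$a\int\frac{|v|^6}{h_R}\,dx\le M_R'\le\frac{CK^6}R. \tag{13}$$

For $0<\varepsilon<R$ we have

$$|\nabla h_\varepsilon-\nabla h_R|=\frac{|x|}{h_\varepsilon}-\frac{|x|}{h_R}\le1-\frac{|x|^2}{h_R^2}=\psi_R,$$

and hence $|M_\varepsilon-M_R|\le Km_R$. Write $I=[\alpha,\beta]$. Use the left inequality in (13) at radius $\varepsilon$ and the right inequality at radius $R$:

$$\int_I\int a\frac{|v|^6}{h_\varepsilon}\,dx\,ds\le M_\varepsilon(\beta)-M_\varepsilon(\alpha)\le Km_R(\alpha)+Km_R(\beta)+CK^6\frac{|I|}R .$$

Finally, $|\nabla\psi_R|\le1/R$, so (8) gives $|(m_R^2)'|\le2Km_R/R$. Therefore $m_R(s)\le m_R(s_*)+K|I|/R$ for all $s\in I$. Insert this bound and let $\varepsilon\to0$. ∎

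**Proof of Theorem 2.** Let $I_0$ be quiet, and suppose that $Z(I_0)^{10}\ge4^n\eta^{10}$ for an integer $n\ge0$. Cut $I_0$ into four equal closed intervals, keep one on which $Z$ is largest, and repeat. Since $Z^{10}$ is additive, this produces quiet intervals

$$I_0\supset I_1\supset\dots\supset I_n,\qquad|I_k|=4^{-k}|I_0|,\qquad Z(I_k)\ge\eta.$$

Pick $s_*\in I_n$. Put $\lambda=2C_1K^6/\delta$ and $R_k=\lambda|I_k|^{1/2}=2^{-k}R_0$. Lemmas 4 and 5 give

$$\delta|I_k|^{1/2}\le\mu(I_k)\le2Km_{R_k}(s_*)+\tfrac12\delta|I_k|^{1/2}.$$

Thus $m_{R_k}(s_*)\ge\kappa R_k$, where $\kappa=\delta/(4K\lambda)\sim K^{-39}$.

The intervals $(R_k,2R_k)$ are disjoint, and $m_R$ is nondecreasing in $R$. So (12) gives

$$2K^2\ge\sum_{k=0}^n\kappa^2R_k^2\int_{R_k}^{2R_k}\frac{dR}{R^3}=\frac38\kappa^2(n+1).$$

Hence $n+1\lesssim K^{80}$, and every quiet interval satisfies $Z(I_0)^{10}\le4^{CK^{80}}\eta^{10}$. Summing over the $O((K/\eta)^{10})$ quiet intervals proves the theorem. ∎

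## 4. Proof of Theorem 1

### Step 1: the lens transform

Set

$$s=\tanh t,\qquad b(s)=\sqrt{1-s^2}=\frac1{\cosh t},\qquad(L_tf)(x)=b^{3/2}e^{is|x|^2/2}f(bx).$$

Then $ds=b^2\,dt$. The maps $L_t$ are unitary on $L^2$. They and their inverses are bounded on $\Sigma$ and strongly continuous in $t$. For $u(t)=L_tv(s)$, direct computation gives

$$\big(i\partial_t+\tfrac12\Delta+\tfrac12|x|^2\big)u=b^2L_t\big(i\partial_s+\tfrac12\Delta\big)v,\qquad|u|^4u=b^2L_tF(v).$$

In particular $U(t)=L_tT(s)$, and the Duhamel formula for (1) on $\mathbb R$ is equivalent to that for (2) on $(-1,1)$. Moreover,

$$U(-t)u(t)=T(-s)v(s),\qquad J(t)u=L_t(i\nabla v),\qquad H(t)u=L_t\big((x+is\nabla)v\big). \tag{14}$$

Since $\|L_tf\|_r=b^{3/2-3/r}\|f\|_r$, we have, for admissible $(q,r)$,

$$\|u\|_{10,\mathbb R}=\|bv\|_{10,(-1,1)},\qquad\|L_tw(s)\|_{L^q_t(\mathbb R;L^r)}=\|w\|_{L^q_s((-1,1);L^r)}. \tag{15}$$

The group $T(s)$ is strongly continuous on $\Sigma$, because $T(s)x=(x+is\nabla)T(s)$. By (14), the three conditions in Theorem 1 therefore become

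$$v(s_0)=T(s_0)\phi,\qquad s_0=0,\ 1,\ -1\ \text{ respectively},$$

with $v$ continuous in $\Sigma$ at $s_0$. In each case this is an ordinary Cauchy problem for (2) on the closed interval $[-1,1]$. Its datum is radial, and $\sum_D\|Dv(s_0)\|_2\sim\|\phi\|_\Sigma$. Let $v$ be its maximal $\Sigma$-solution, defined on a relatively open interval $I_{\max}\subset[-1,1]$.

### Step 2: the energy bound

We claim that

$$E(s)\lesssim(1+\|\nabla\phi\|_2)^6\qquad(s\in I_{\max}). \tag{16}$$

Here $a=(1-s^2)^2$. By (10), $E$ does not increase as $s$ moves away from $0$. For $s_0=0$, this and Sobolev's inequality prove (16).

Let $s_0=1$; the case $s_0=-1$ is symmetric. Put $Q=1+E$, so that $Q(1)=1+\frac12\|\nabla\phi\|_2^2$. By (10) and Sobolev's inequality, $|(Q^{-2})'|\le C_2|a'|$ for some absolute $C_2\ge1$. Hence

$$Q(s)^{-2}\ge Q(1)^{-2}-C_2a(s)\qquad(s\in I_{\max}\cap[0,1]).$$

Define $s_1\in(0,1)$ by $a(s_1)=Q(1)^{-2}/(2C_2)$. For $s\in I_{\max}$ there are three cases.

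* If $s\ge s_1$, the last inequality gives $Q(s)\le\sqrt2\,Q(1)$.
* If $0\le s<s_1$, use the fact that $(E/a)'=-a'\|\nabla v\|_2^2/(2a^2)\ge0$ on $[s,s_1]$. It gives $E(s)\le E(s_1)/a(s_1)\lesssim Q(1)^3$.
* If $s<0$, then $E(s)\le E(0)\lesssim Q(1)^3$.

This proves (16).

### Step 3: conclusion

By (16), Theorem 2 applies on every compact subinterval of $I_{\max}$ with $K=C(1+\|\nabla\phi\|_2)^3$. Therefore

$$Z(I_{\max})\le\exp\big(C(1+\|\nabla\phi\|_2)^{240}\big).$$

By the continuation statement in Section 2, $I_{\max}$ is closed as well as relatively open. So $I_{\max}=[-1,1]$ and $v\in C([-1,1];\Sigma)$. By (7), $\|Dv\|_{S([-1,1])}\le C(\|\phi\|_\Sigma)$ for each $D$.

Now $u(t)=L_tv(\tanh t)$ is a solution of (1) in $C(\mathbb R;\Sigma)$ that satisfies the prescribed condition. The two stated bounds follow from (14) and (15). Scattering is continuity of $v$ at the endpoints:

$$U(-t)u(t)=T(-s)v(s)\longrightarrow T(\mp1)v(\pm1)\quad\text{in }\Sigma\qquad\text{as }t\to\pm\infty.$$

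Finally, let $\tilde u\in C(\mathbb R;\Sigma)\cap L^{10}(\mathbb R\times\mathbb R^3)$ be another solution satisfying the same condition. Its transform $\tilde v$ is continuous in $H^1$ on $(-1,1)\cup\{s_0\}$, has $b\tilde v\in L^{10}$, and equals $v$ at $s_0$. It satisfies Duhamel's formula from $s_0$, by passage to the limit if $s_0=\pm1$. The uniqueness statement in Section 2 gives $\tilde v=v$, so $\tilde u=u$. ∎
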